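\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\WX}{\mathcal{W}^{\times}}
\newcommand{\Md}{\mathcal{M}}
\newcommand{\MX}{\mathcal{M}^{\times}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\texttt{#1:}\ }

\tikzset{
  directed/.style={postaction={decorate},
    decoration={markings,mark=at position 0.36 with {\arrow{stealth}}}},
  fa/.style={thick,red,directed},
  sa/.style={thick,blue,directed}}

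\title{Folding symmetrical webs via a height function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Purbhoo and Wu described what the folding of a rotationally symmetric tableau
with two or three rows does to its web. Their hardest theorem recovers a
symmetrical $\mathfrak{sl}_3$-web from a domino tableau, by resolving a
``crossed m-diagram''. We give a short proof of this theorem, for tableaux of
both even and odd width. The diagram is drawn in a strip, so that every arc runs
steadily to the right or to the left. In this drawing, small faces are excluded
by looking at two extreme points, and all the required distances are given by
one height function. We also prove their other two theorems.
\end{abstract}

\section{Introduction}

Folding is a close relative of Sch\"utzenberger's promotion and evacuation
\cite{Sch,Sta}. To fold a standard Young tableau $T$, one promotes it again and
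again, freezing two more of the largest entries after each round. The result is
denoted $F(T)$. Much of the interest of this operation lies in the fact that it
carries self-evacuating tableaux bijectively onto domino tableaux; see \cite{vL}
and \cite[Section 3]{Sta}. For a rectangle, the self-evacuating tableaux are the
rotationally symmetric ones.

A rectangular tableau $T$ with two or three rows can be encoded by one of
Kuperberg's webs \cite{Kup,KK}, a planar diagram $\W_T$ which we call a $2$-web
or a $3$-web. Promotion then becomes rotation of the diagram \cite{PPR}, and
evacuation becomes reflection \cite{PaPe}. Purbhoo and Wu \cite{PW} found the
corresponding picture for folding. With two rows, the web itself gets folded.

\begin{thm}[\cite{PW}]\label{thm:A}
Let $T$ be a rotationally symmetric $2\times n$ standard Young tableau. Folding
$\W_T$ to the right along its axis produces $\W_{F(T)}$.
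\end{thm}

With three rows, their answer is a pair of algorithms, which we recall in
Section~\ref{sec:algs}. The first takes a symmetrical $3$-web $\W$, measures how
far each boundary face is from its mirror image, and builds a tableau $D_\W$
from these numbers.

\begin{thm}[\cite{PW}]\label{thm:B}
For every symmetrical $3$-web $\W=\W_T$, the tableau $F(T)$ is a domino tableau,
and it equals $D_\W$.
\end{thm}

The second is modelled on Tymoczko's construction of $\W_T$ from an arc diagram,
the m-diagram of $T$ \cite{Tym}. It compresses a domino tableau $D$ to half its
width, sets the m-diagram of the compression next to its mirror image, and makes
certain arcs cross over. Resolving the intersections gives the \emph{crossed
web} $\WX_D$.

\begin{thm}[\cite{PW}]\label{thm:C}
Let $T$ be a $3\times n$ standard Young tableau such that $D=F(T)$ is a domino
tableau. Then $\WX_D=\W_T$.
\end{thm}

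So the two algorithms are inverse bijections between symmetrical $3$-webs and
domino tableaux. Our main purpose is to simplify the proof of
Theorem~\ref{thm:C}. As in \cite{PW}, there are two things to do: show that
$\WX_D$ has no small faces, and compute the distance from each boundary face to
its mirror image. Purbhoo and Wu do the first by classifying the ways in which
arcs can meet and eliminating the configurations that could produce a square.
For the second, they introduce an auxiliary metric and a notion of ``coherently
separating'' pairs of arcs, and prove three lemmas comparing distances. They
carry this out for $n$ even, and leave odd $n$ to the reader.

We replace all of this with a better drawing. Bend the boundary line until the
two halves of the diagram face each other across a horizontal strip
(Figure~\ref{fig:strip}). Now every first arc runs to the right and every second
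arc runs to the left, whether or not it crosses over. As a consequence, a face
away from the axis gains an edge at its leftmost point and another at its
rightmost point, so it cannot be small. Moreover, a weighted count of the arcs
between a face and the axis changes by at most $2$ across any edge, and this
gives the distances. The parity of $n$ plays no role in either argument.

The weighted count is a signed variant of Tymoczko's circle depth
\cite[Lemma 4.5]{Tym}. Our proof of Theorem~\ref{thm:B} condenses the one in
\cite{PW}, and we use the same calculation in place of their induction for
Theorem~\ref{thm:A}. We also borrow, and repeat in full, their short argument
that the choice of drawing is immaterial (Proposition~\ref{prop:drawing}). No
result of \cite{PW} is assumed, and neither \cite{vL} nor \cite{PaPe} is needed.

\section{Tableau operations}

Throughout, $r\in\{2,3\}$, $n\geq1$, $N=rn$, $M=\lfloor N/2\rfloor$, and
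$\ov{k}=N+1-k$. The letters $T$ and $D$ denote standard Young tableaux with $r$
rows and $n$ columns. We call $T$ \emph{rotationally symmetric} if it is
unchanged by a half-turn followed by the substitution $k\mapsto\ov k$. Two
entries are \emph{adjacent} if their boxes share a side. We call $D$ a
\emph{domino tableau} if $\ov{2j}$ and $\ov{2j}+1$ are adjacent for
$j=1,\dots,M$. These pairs are its \emph{dominoes}; when $N$ is odd, the entry
$1$ is left over.

The \emph{spread} of a shape $(\lambda_1,\dots,\lambda_r)$ is
$\lambda_1-\lambda_r$. Write $s_i(T)$ for the spread of the shape filled by the
entries $1,\dots,i$ of $T$. A new box changes the spread by $+1$ in the top row,
by $-1$ in the bottom row, and by $0$ in the middle row, if there is one. Thus
the change identifies the row. The same is true of a new domino:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
\text{rows of the two entries} & (1,1)&(1,2)&(2,2)&(2,3)&(3,3)\\ \hline
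\text{change in spread, } r=2 & 2&0&-2&&\\
\text{change in spread, } r=3 & 2&1&0&-1&-2
\end{array}
\end{equation}
In particular, a domino tableau $D$ is determined by the numbers $s_{N-2j}(D)$,
$0\le j\le M$.

Let $t_i$ be the involution that exchanges the entries $i$ and $i+1$ unless they
are adjacent. Then $P_m=t_{m-1}\circ\dots\circ t_1$ is jeu de taquin promotion
of the entries $1,\dots,m$ \cite[Section 2]{Sta}, and $P=P_N$ is
\emph{promotion}. Put
\[
f^0=\mathrm{id},\qquad f^j=P_{N-2j+2}\circ f^{j-1}\quad(1\le j\le M).
\]
\emph{Folding} is the bijection $F=f^M$. The following comparison with promotion
also appears in \cite[Section 2]{PW}.

\begin{lemma}\label{lem:compare}
For $0\le j\le M$, each entry $k\le N-2j+1$ occupies the same box in $f^j(T)$ as
in $P^j(T)$.
\end{lemma}

\begin{proof}
This is trivial for $j=0$. Let $j\ge1$ and $m=N-2j+2$. By induction,
$f^{j-1}(T)$ and $P^{j-1}(T)$ agree in the entries $1,\dots,m$, so they still do
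after $P_m$ is applied to both. The first has now become $f^j(T)$. The second
becomes $P^j(T)$ on applying $t_m,\dots,t_{N-1}$, which move no entry less than
$m$.
\end{proof}

\section{Webs}

Our diagrams lie in a half-plane, with $N$ vertices on its boundary line,
numbered from left to right. They are considered up to isotopy.

\begin{defn}
A \emph{$2$-web} is a matching of the boundary vertices by disjoint arcs. A
\emph{$3$-web} is a directed plane graph in which each boundary vertex is a
source of degree $1$, each other vertex is a source or sink of degree $3$, and
each internal face has at least six sides. Here a face is \emph{internal} if it
does not touch the boundary line.
\end{defn}

Let $B_i$ be the face touching the boundary between $i$ and $i+1$, with
$B_0=B_N$ the outer face. The distance $\dist(X,Y)$ between two faces is the
least number of edges crossed in travelling from one to the other. A web is
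\emph{symmetrical} if it equals its mirror image. In that case the reflection
sends $B_i$ to $B_{N-i}$ and preserves distances.

If $T$ has two rows, $\W_T$ is the $2$-web whose arcs have their left ends in
row $1$ and their right ends in row $2$. If $T$ has three rows, apply this rule
to rows $1,2$ to get the \emph{first arcs}, and to rows $2,3$ to get the
\emph{second arcs}. We say these have \emph{type} $1$ and $2$. Direct first arcs
to the right and second arcs to the left. Together they form the
\emph{m-diagram} $\Md_T$.

More generally, a \emph{generalized m-diagram} is a set of directed arcs such
that each boundary vertex is a source of degree $1$ or a sink of degree $2$. In
a \emph{drawing} of it, two arcs may have at most one common point, either a
crossing or an endpoint, and no three arcs are concurrent. A drawing is
\emph{resolved} by two kinds of local change.
\begin{itemize}
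\item At a crossing, end the two incoming pieces at a new sink, start the two
outgoing pieces at a new source, and add an edge from this source to this sink.
\item At a boundary sink, end the two arcs at a new internal sink instead, and
add an edge to it from the boundary vertex.
\end{itemize}
The added edges are called \emph{intersection edges}. At a crossing, the
intersection edge separates the two angles that have one incoming and one
outgoing side. At a boundary sink, it separates the two angles next to the
boundary. The faces of the drawing correspond to those of the resolution, and we
identify them. The resolution is bipartite, and it is a $3$-web exactly when its
internal faces have at least six sides. The web $\W_T$ is the resolution of
$\Md_T$.

We rely on the following standard facts.

\begin{thm}\label{thm:known}
Let $r\in\{2,3\}$.
\begin{enumerate}
\item[(i)] The map $T\mapsto\W_T$ is a bijection from $r\times n$ standard Young
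tableaux to $r$-webs on $N$ boundary vertices, and $\dist(B_0,B_i)=s_i(T)$ in
$\W_T$.
\item[(ii)] The web $\W_{P(T)}$ is the rotation of $\W_T$ that takes vertex $k$
to vertex $k-1$ modulo $N$.
\end{enumerate}
\end{thm}

Part (i) is elementary for $r=2$, and is due to Khovanov--Kuperberg \cite{KK}
and Tymoczko \cite{Tym} for $r=3$. Part (ii) is \cite[Theorems 1.4 and
2.5]{PPR}. Together they tell us what folding does to spreads.

\begin{prop}\label{prop:spread}
Let $h_j=\dist(B_j,B_{N-j})$, measured in $\W_T$.
\begin{enumerate}
\item[(a)] For $0\le j\le M$, we have $s_{N-2j}(F(T))=h_j$.
\item[(b)] If $\W_T$ is symmetrical, then $F(T)$ is a domino tableau.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:compare} and Theorem~\ref{thm:known},
\begin{equation}\label{eq:spread}
s_i(f^j(T))=s_i(P^j(T))=\dist(B_j,B_{i+j})
\qquad\text{for } i\le\min(N,\,N-2j+1).
\end{equation}
The steps from $f^j(T)$ to $F(T)$ only permute the entries $1,\dots,N-2j$ among
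themselves. Taking $i=N-2j$ therefore gives (a).

For (b), let $1\le j\le M$ and $m=N-2j+2$. Write $f^j(T)=t_{m-1}(U)$, where
$U=P_{m-1}(f^{j-1}(T))$. Since $P_{m-1}$ does not change $s_{m-1}$, equation
\eqref{eq:spread} gives
\[
s_{m-1}(U)=\dist(B_{j-1},B_{N-j}),\qquad
s_{m-1}(t_{m-1}(U))=\dist(B_j,B_{N-j+1}).
\]
By symmetry these are equal. If $m-1$ and $m$ were not adjacent in $U$, they
would lie in different rows, and exchanging them would change $s_{m-1}$. So they
are adjacent, and they never move again.
\end{proof}

The last result of this section lets us choose our drawings freely. Both the
statement and the argument are from \cite[Section 3]{PW}.

\begin{prop}\label{prop:drawing}
If one drawing of a generalized m-diagram resolves to a $3$-web, then all of its
drawings resolve to that web.
\end{prop}

\begin{proof}
We use a classical fact (see \cite{CIM}). Consider families of simple arcs in a
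disc, joining prescribed pairs of distinct boundary points, in which two arcs
cross at most once and no three are concurrent. Any two such families are
related by isotopies and \emph{triangle moves}, which push one side of a
triangular face across the opposite corner. This applies to our drawings once
the two arcs at each sink are pulled slightly apart.

Suppose a drawing resolves to a $3$-web. Any triangle available for a move is
cyclically oriented, since otherwise it would resolve to a face with four sides.
A cyclically oriented triangle resolves to a hexagon with six legs, and so does
the triangle obtained from it by the move. Hence the move leaves the resolution
unchanged.
\end{proof}

\section{Algorithms for symmetrical $3$-webs}\label{sec:algs}

In this section $r=3$. Both algorithms are due to Purbhoo and Wu.

\begin{algo}\label{alg:one}
\emph{From a symmetrical web to a domino tableau.}
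\step{Input} A symmetrical $3$-web $\W$.
\step{Step 1} Compute $h_j=\dist(B_j,B_{N-j})$ for $0\le j\le M$.
\step{Step 2} For $1\le j\le M$, assign the entries $\ov{2j}$, $\ov{2j}+1$ to
rows $(1,1)$, $(1,2)$, $(2,2)$, $(2,3)$ or $(3,3)$, according as $h_j-h_{j-1}$
is $-2$, $-1$, $0$, $1$ or $2$. If $N$ is odd, assign $1$ to row $1$.
\step{Output} The tableau $D_\W$ with these rows.
\end{algo}

We state the second algorithm in a form that covers both parities. That Steps
2--5 can be carried out is part of Lemma~\ref{lem:compress}.

\begin{algo}\label{alg:two}
\emph{From a domino tableau to its crossed web.}
\step{Input} A $3\times n$ domino tableau $D$.
\step{Step 1} Number the dominoes $1,\dots,M$ in increasing order. If $n$ is
odd, attach a new column on the left. Cover its top box and the box of the entry
$1$ by a horizontal domino numbered $-1$, and its other two boxes by a vertical
domino numbered $0$.
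\step{Step 2} List the numbers of the vertical dominoes in increasing order.
Pair the first with the second, the third with the fourth, and so on. These are
the \emph{vertical pairs}.
\step{Step 3} For a horizontal domino $k$, let $v_k$ be its row. For a vertical
pair $a<b$, let $v_a$ be the upper row of $a$, and $v_b$ the lower row of $b$.
The \emph{compression} $C$ is the tableau with each $k$ in row $v_k$.
\step{Step 4} Take the m-diagram $\Md_C$. If $n$ is odd, erase the vertex $-1$
and the arc $-1\to0$. Place a mirror image on the left, writing $k'$ for the
image of $k$, with $0'=0$. Mirrored arcs keep their types.
\step{Step 5} Each vertical pair is joined by an arc $k\to l$. Replace $k\to l$
and $k'\to l'$ by the \emph{crossed arcs} $k\to l'$ and $k'\to l$, of the same
type. The result is the \emph{crossed m-diagram} $\MX_D$.
\step{Output} The resolution $\WX_D$ of $\MX_D$, with its boundary vertices
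renumbered $1,\dots,N$.
\end{algo}

\begin{remark}
In \cite{PW}, the vertical pairs are found by cutting $D$ into blocks of
consecutive columns, each with zero or two vertical dominoes. (For odd $n$ the
first block has just one, which is paired with $0$.) Every vertical domino meets
row $2$, so their order from left to right is their numerical order, and the
pairs are the same as ours. For odd $n$, the two skew tableaux used in \cite{PW}
to draw the first and second arcs are obtained from our $C$ by deleting
$\{-1,0\}$ and $\{-1\}$, respectively. They give the same diagram.
\end{remark}

\begin{ex}\label{ex:two}
Here are the two examples of \cite{PW}, with each box showing the number of its
domino after Step 1. For $n=6$,
\[
\begin{matrix}1&1&3&4&5&5\\2&2&3&4&8&9\\6&6&7&7&8&9\end{matrix}
\qquad\text{has vertical pairs }\{3,4\},\{8,9\}\text{ and}\qquad
C=\begin{matrix}1&3&5\\2&4&8\\6&7&9\end{matrix}\,.
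\]
For $n=3$,
\[
\begin{matrix}-1&-1&1&1\\0&2&3&4\\0&2&3&4\end{matrix}
\qquad\text{has vertical pairs }\{0,2\},\{3,4\}\text{ and}\qquad
C=\begin{matrix}-1&1\\0&3\\2&4\end{matrix}\,.
\]
Their crossed m-diagrams are shown in Figure~\ref{fig:strip}.
\end{ex}

\section{Proof of Theorem~\ref{thm:A}}

Let $T$ be rotationally symmetric with two rows. Then $k$ is in row $1$ exactly
when $\ov k$ is in row $2$, so $\W_T$ is symmetrical. Since no arc crosses its
mirror image, the arcs are of two kinds: mirror pairs $\{a,b\}$,
$\{\ov a,\ov b\}$ with $a<b\le n$, and central arcs $\{c,\ov c\}$ with $c\le n$.
By definition, folding the web to the right replaces
\begin{itemize}
\item each mirror pair by the nested arcs $\{\ov{2b},\ov{2a}+1\}$ and
$\{\ov{2b}+1,\ov{2a}\}$;
\item each central arc by the short arc $\{\ov{2c},\ov{2c}+1\}$.
\end{itemize}
Doubling disjoint arcs and inserting short ones creates no crossings, so the
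result is a $2$-web.

The distance $h_j$ is the number of arcs separating $B_j$ from $B_{N-j}$, which
is twice the number of mirror pairs with $a\le j<b$. By
Proposition~\ref{prop:spread}, the entries $\ov{2j},\ov{2j}+1$ form a domino of
$F(T)$ that changes the spread by $h_{j-1}-h_j$. This is $-2$, $2$ or $0$
according as $j$ is one of the $a$'s, $b$'s or $c$'s. By \eqref{eq:table}, the
domino lies in row $2$, lies in row $1$, or is vertical, respectively. So the
first row of $F(T)$ consists of the left ends of the arcs listed above. \qed

\section{Proof of Theorem~\ref{thm:B}}

By Proposition~\ref{prop:spread}, $F(T)$ is a domino tableau, and its domino
$\ov{2j},\ov{2j}+1$ changes the spread by $h_{j-1}-h_j$. By \eqref{eq:table},
this domino lies in the rows prescribed by Algorithm~\ref{alg:one}. \qed

\section{Proof of Theorem~\ref{thm:C}}

Fix a $3\times n$ domino tableau $D$. We first express its spreads in terms of
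$\Md_C$. Give an arc of $\Md_C$ \emph{weight} $1$ if it joins a vertical pair,
and weight $2$ otherwise. By \emph{gap $k$} we mean the part of the boundary
between $k$ and $k+1$.

\begin{lemma}\label{lem:compress}
The number of vertical dominoes after Step 1 is even, and $C$ is a rectangular
standard tableau. Moreover:
\begin{enumerate}
\item[(a)] each vertical pair is joined by an arc of $\Md_C$, and no other arc
of the same type passes over it;
\item[(b)] for $0\le k\le M$, the total weight of the arcs over gap $k$ is
$s_{N-2M+2k}(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda^k$ be the shape covered by the dominoes numbered at most $k$. Let
$\mu^k_i$ count the $l\le k$ with $v_l=i$, and let $e_1,e_2,e_3$ be the unit
vectors. The relation $\lambda^k=2\mu^k$ holds at the start, and horizontal
dominoes preserve it.

Suppose it holds just before a vertical domino $a$ is added in rows $i,i+1$.
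Until another vertical domino appears, these two rows have odd length and the
remaining row has even length. The final shape has even rows, so there is a next
vertical domino $b$. It is added to two rows of equal length, which must again
be $i,i+1$. By Step 3,
\begin{equation}\label{eq:mu}
2\mu^k=\lambda^k+e_i-e_{i+1}\quad(a\le k<b),\qquad 2\mu^b=\lambda^b .
\end{equation}
Continuing in this way pairs off all the vertical dominoes.

For $a\le k<b$, equation \eqref{eq:mu} gives $\mu^k_i-\mu^k_{i+1}\ge1$. The
other difference of consecutive parts of $2\mu^k$ is even and at least $-1$,
hence nonnegative. So every $\mu^k$ is a partition, and $C$ is standard, of
rectangular shape $\lambda^M/2$.

Now $\mu^k_i-\mu^k_{i+1}$ is the number of arcs of type $i$ over gap $k$. It is
positive for $a\le k<b$. It vanishes for $k=a-1$ and $k=b$, because rows $i,i+1$
have equal length just before and just after receiving a vertical domino. This
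proves (a).

Finally, $\mu_1^k-\mu_3^k$ counts all the arcs over gap $k$. By \eqref{eq:mu},
the spread of $\lambda^k$ is twice this number, less $1$ if the gap lies inside
a vertical pair. The extra column, if any, does not affect spreads for $k\ge0$.
This proves (b).
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.72]
\draw (10.2,4) -- (0,4) -- (0,-4) -- (10.2,-4);
\draw[dashed,gray] (0,0) -- (10.2,0);
\foreach \s in {1,-1}{
  \begin{scope}[yscale=\s]
  \draw[fa] (1,-4) arc (180:0:0.5);
  \draw[fa] (5,-4) arc (180:0:1.5);
  \draw[sa] (6,-4) arc (0:180:1);
  \draw[sa] (7,-4) arc (0:180:2.5);
  \draw[fa] (3,-4) -- (4,4);
  \draw[sa] (9,-4) -- (8,4);
  \end{scope}}
\foreach \k in {1,...,9}{
  \node[below] at (\k,-4) {\scriptsize $\k$};
  \node[above] at (\k,4) {\scriptsize $\k'$};}
\foreach \k/\h in {0/0,1/2,2/2,3/3,4/4,5/6,6/4,7/2,8/1,9/0}
  \node at (\k+0.5,-3.78) {\tiny $\mathbf{\h}$};
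\begin{scope}[xshift=12.5cm]
\draw (5.2,4) -- (0,4) -- (0,-4) -- (5.2,-4);
\draw[dashed,gray] (0,0) -- (5.2,0);
\foreach \s in {1,-1}{
  \begin{scope}[yscale=\s]
  \draw[fa] (1,-4) arc (180:0:1);
  \draw[sa] (2,-4) -- (0,0);
  \draw[sa] (4,-4) -- (3,4);
  \end{scope}}
\node[left] at (0,0) {\scriptsize $0$};
\foreach \k in {1,...,4}{
  \node[below] at (\k,-4) {\scriptsize $\k$};
  \node[above] at (\k,4) {\scriptsize $\k'$};}
\foreach \k/\h in {0/1,1/3,2/2,3/1,4/0}
  \node at (\k+0.5,-3.78) {\tiny $\mathbf{\h}$};
\end{scope}
\end{tikzpicture}
\caption{The diagrams of Example~\ref{ex:two} in a strip, with $H$ reduced to
fit. First arcs (red) run to the right, and second arcs (blue) to the left. The
bold numbers are the heights of the faces along the bottom.}
\label{fig:strip}
\end{figure}

Next we choose our drawing. Fix $H>2M^2$, and identify the half-plane with the
strip $\{x\ge0,\ |y|\le H\}$. Put the vertex $k\ge1$ at $(k,-H)$ and $k'$ at
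$(k,H)$. If $n$ is odd, put $0$ at the origin. Draw the crossed arcs as straight
segments and all other arcs as semicircles. The picture is symmetric about the
\emph{axis} $y=0$. The two crossed arcs of a vertical pair meet on the axis, at
a point we call their \emph{centre}; for a pair containing $0$, the centre is
the vertex $0$. The axis meets the arcs nowhere else.

The semicircles stay within distance $M$ of the top or bottom of the strip. In
this range a crossed arc moves horizontally by less than $\frac12$. So it
crosses a semicircle only when it has an end strictly inside that semicircle,
and then only once. By Lemma~\ref{lem:compress}(a), the two arcs then have
opposite types. Two arcs ending at a sink other than $0$ have opposite types and
arrive from opposite sides, so they do not meet again. Crossed arcs of different
pairs lie over disjoint intervals of the axis. Thus two arcs meet at most once,
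and arcs of equal type meet only at centres; in particular, no three are
concurrent. We have a valid drawing, with the following properties.
\begin{enumerate}
\item[(D1)] Each arc is the graph of a continuous function of $x$. All first
arcs run to the right, and all second arcs run to the left.
\item[(D2)] At a centre, the intersection edge separates the upper and lower
angles. Wherever else two arcs meet, it separates the left and right angles.
\end{enumerate}
Here (D2) follows from (D1) and the description of intersection edges. From now
on, $\WX_D$ is the resolution of this drawing.

\begin{lemma}\label{lem:web}
$\WX_D$ is a symmetrical $3$-web.
\end{lemma}

\begin{proof}
Symmetry is built into the drawing. Let $X$ be an internal face. The graph is
bipartite, so it suffices to find five sides of $X$.

Suppose $X$ meets the axis. Being internal, it contains the part of the axis
between two consecutive centres, and it has two sides at each of them. These
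four sides cannot close up by themselves, because crossed arcs of different
pairs are disjoint. So there is a fifth.

Suppose $X$ misses the axis. By (D1), a leftmost point of its boundary is a
meeting point of two arcs, with $X$ in the right-hand angle. This point is not a
centre, since the right-hand angle at a centre contains part of the axis. By
(D2), the intersection edge there is a side of $X$. A rightmost point supplies a
second intersection edge. Finally, $X$ has at least three sides along arcs,
since two arcs meet at most once.
\end{proof}

By Proposition~\ref{prop:drawing}, every other drawing of $\MX_D$ gives the same
web. It remains to measure distances. Let $A_k$ be the face touching the bottom
of the strip between $x=k$ and $x=k+1$, and let $A_k'$ be its mirror image.

\begin{lemma}\label{lem:height}
For $0\le k\le M$, we have $\dist(A_k,A_k')=s_{N-2M+2k}(D)$.
\end{lemma}

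\begin{proof}
Each semicircle cuts off a half-disc, which we call a \emph{cap} of weight $2$.
Each vertical pair gives two triangular caps of weight $1$, one below both of
its crossed arcs and one above both. Every cap lies on one side of the axis.
Define the \emph{height} of a face $X$ by
\[
\varphi(X)=\sum_{\text{lower caps }K\supseteq X}\operatorname{weight}(K)
\;-\sum_{\text{upper caps }K\supseteq X}\operatorname{weight}(K).
\]
Put $s=s_{N-2M+2k}(D)$. By Lemma~\ref{lem:compress}(b), $\varphi(A_k)=s$ and
$\varphi(A_k')=-s$.

Passing downward through an arc increases $\varphi$ by $2$ for a semicircle, and
by $1$ for a crossed arc. From the upper to the lower angle at a centre,
$\varphi$ therefore changes by $1+1$. From the left to the right angle at any
other meeting point, we pass upward through one arc and downward through the
other, so $\varphi$ changes by at most $1$. By (D2), $\varphi$ changes by at
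most $2$ across every edge of $\WX_D$. Hence $\dist(A_k,A_k')\ge s$.

For the opposite inequality, let $u$ be the number of semicircles in the lower
half that pass over gap $k$. Walk up from $A_k$ for a distance $M$, along a
vertical line close to $x=k+\frac12$ that avoids all crossings. We cross these
$u$ semicircles and nothing else, and end above all the lower semicircles. If
gap $k$ is not inside a vertical pair, then $s=2u$, and we can continue to the
axis with no further crossing. If it is inside a vertical pair, then $s=2u+1$,
and we are in the face occupying the lower angle at the centre of that pair. By
(D2), crossing one edge takes us to the mirror image of this face. In both
cases, finishing with the reflection of our walk brings us to $A_k'$ after
exactly $s$ crossings.
\end{proof}

We can now finish the proof. Let $D=F(T)$. By Lemma~\ref{lem:web} and
Theorem~\ref{thm:known}(i), $\WX_D=\W_S$ for some tableau $S$, and this web is
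symmetrical. After renumbering the boundary, $A'_{M-j}$ and $A_{M-j}$ are the
faces $B_j$ and $B_{N-j}$. By Proposition~\ref{prop:spread} and
Lemma~\ref{lem:height}, $F(S)$ is a domino tableau with
\[
s_{N-2j}(F(S))=\dist(B_j,B_{N-j})=s_{N-2j}(D)\qquad(0\le j\le M).
\]
These numbers determine a domino tableau, so $F(S)=D=F(T)$. Since $F$ is a
bijection, $S=T$, and $\WX_D=\W_T$. \qed

\section{Concluding remarks}

Equation \eqref{eq:spread} makes no use of symmetry. It shows that for any web
$\W_T$ and $1\le i\le N$,
\[
s_i(F(T))=\dist(B_j,B_{i+j}),\qquad j=\lceil (N-i)/2\rceil .
\]
Thus $F(T)$ can always be read from the distances along a zigzag of pairs of
boundary faces. This is implicit in \cite[Section 6]{PW}; for a geometric view
of such distances, see \cite{Akh}. The role of symmetry is to make every second
distance redundant.

Proposition~\ref{prop:spread}(b) and Theorem~\ref{thm:C} together show that a
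$3$-web $\W_T$ is symmetrical if and only if $F(T)$ is a domino tableau. This
equivalence is usually obtained by combining \cite{vL} with \cite{PaPe}. Here it
comes from the rotation theorem and the drawing in the strip.

\end{document}
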